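# Complete list of chains $t_{1x}=t_x+d(t,t_1)$ admitting a higher symmetry of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habibullin, Zheltukhina and Pekcan found all Darboux integrable chains of the form $t_{1x}=t_x+d(t,t_1)$. We classify chains of this form under a weaker requirement: the existence of one symmetry of order at least two, polynomial in the $x$-derivatives. No bound on the order is imposed. The answer consists of six families. It contains all the Darboux integrable chains, as well as chains of sine-Gordon and Tzitzeica type. For chains without $n$-integrals every symmetry is shown to be polynomial. The result is a semi-discrete counterpart of the Zhiber–Shabat theorem on $u_{xy}=f(u)$.

*Keywords:* semi-discrete chain, classification, higher symmetry, Darboux integrability, Bäcklund transformation.

## 1 Introduction

This paper deals with the chains
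$$t_{1x}=t_x+d(t,t_1),\tag{1}$$
where $t=t(n,x)$, $t_1=t(n+1,x)$ and $d$ is locally analytic. As in [1], $t_{[j]}$ is the $j$-th derivative of $t$ in $x$, $D$ is the shift in $n$, and $D_x$ is the total derivative. We also put
$$\tau=t_1-t,\qquad s=\tfrac12(t+t_1),\qquad \partial=\partial_t+\partial_{t_1}.$$
A quasi-polynomial in $\theta$ is a finite sum of terms $c\,\theta^je^{\lambda\theta}$.

An $n$-integral is a function $I(x,t,t_x,\dots)$ with $DI=I$. An $x$-integral is a function $F(x,t,t_1,\dots)$ with $D_xF=0$. The chain is Darboux integrable if it has nontrivial integrals of both kinds. Building on [2], Habibullin, Zheltukhina and Pekcan proved the following.

**Theorem 1.1** [1]. *Chain (1) is Darboux integrable if and only if $d$ is one of the functions*

- (a) $A(\tau)$, *where $A=p'(\theta)$, $\tau=p(\theta)$ and $p$ is a quasi-polynomial;*
- (b) $C_1(t_1^2-t^2)+C_2\tau$;
- (c) $\sqrt{C_3e^{2\alpha t_1}+C_4e^{\alpha(t+t_1)}+C_3e^{2\alpha t}}$;
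- (d) $C_5(e^{\alpha t_1}-e^{\alpha t})+C_6(e^{-\alpha t_1}-e^{-\alpha t})$.

Further results on Darboux integrable chains can be found in [3, 4].

Darboux integrability excludes soliton examples such as $t_{1x}=t_x+\sin s$. A notion covering both types is the existence of a *higher symmetry*. By this we mean a function $G(t,t_x,\dots,t_{[m]})$ of order $m\ge2$ such that
$$D_x(DG-G)=d_t\,G+d_{t_1}DG.\tag{2}$$
We call $G$ *polynomial* if it is a polynomial in $t_x,\dots,t_{[m]}$ with coefficients analytic in $t$.

For $u_{xy}=f(u)$, Zhiber and Shabat [5] solved the classification problem for symmetries of any order. For chains, the closest results are of fixed order. Garifullin and Habibullin [6] developed a method for finding symmetries and discovered a semi-discrete Tzitzeica equation. Garifullin [7, 8] then classified chains $t_{1x}=f(t,t_1,t_x)$ whose symmetry is a known integrable evolution equation of order three or five. That class of chains is wider than (1), but those results do not exclude further chains whose first symmetry has higher order. The reduction to low orders is a theorem for homogeneous polynomial evolution equations [10], and is stated in [9] as a conjecture in general.

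Our main result settles the problem for (1) in all orders.

**Theorem 1.2.** *Chain (1) admits a polynomial higher symmetry if and only if $d$ is of one of the kinds*

1. $d=A(\tau)$, *where $A=p'(\theta)$, $\tau=p(\theta)$ and $p$ is a nonconstant quasi-polynomial;*
2. $d=c_1t+c_2t_1+c_3$;
3. $d=(s+c_1)\sqrt{c_2\tau^2+c_3}$;
4. $d=(c_1e^{\alpha s}+c_2e^{-\alpha s})\sqrt{c_3\cosh\alpha\tau+c_4}$;
5. $d=c_1\sqrt{e^{2\alpha t}+e^{2\alpha t_1}}+c_2(e^{-2\alpha t}+e^{-2\alpha t_1})$;
6. $d=c_1(e^{\alpha t}+e^{\alpha t_1})+c_2e^{-\alpha(t+t_1)}$,

*where $\alpha\neq0$ and $c_i$ are constants. If the chain has no nontrivial $n$-integral, then all its higher symmetries are polynomial.*

*After scaling $t$ so that $\alpha=1$, one symmetry in each case is*

- i) $G=L(D_x)t_x$, *where $L$ is a nonzero polynomial with $L(d/d\theta)p'=0$;*
- ii) $G=t_{[3]}$;
- iii) $G=t_{[3]}-\frac32c_2(t+c_1)^2t_x$;
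- iv) $G=t_{[3]}-\frac12t_x^3-\frac34c_3(c_1^2e^{2t}+c_2^2e^{-2t})t_x$;
- v) $G=\Gamma(c_1^2e^{2t}+c_2^2e^{-4t})-15(c_1^2e^{2t}-4c_2^2e^{-4t})t_xt_{xx}-90c_2^2e^{-4t}t_x^3$;
- vi) $G=\Gamma(c_1^2e^{2t}-c_1c_2e^{-t})-15c_1^2e^{2t}t_xt_{xx}$,

*where $\Gamma(\delta)=t_{[5]}+5(t_{xx}-t_x^2-\delta)t_{[3]}-5t_xt_{xx}^2+t_x^5+5\delta^2t_x$.*

Every chain of Theorem 1.1 occurs here. Family (a) is kind 1, and (b) lies in kind 2 or 3. Families (c) and (d) are kind 4 with $c_2=0$ and with $c_4=-c_3$, respectively. So our hypothesis is strictly weaker than Darboux integrability. The proof of Theorem 1.2 does not use Theorem 1.1.

Kinds 3 and 4 are Bäcklund transformations of the modified KdV and Calogero–Degasperis equations (cf. [7]). Kind 5 was found in [6] and kind 6 in [8]. What is new is the completeness of the list.

**Corollary 1.3.** *(a) Chain (1) is Darboux integrable if and only if it has a polynomial higher symmetry and $(\partial-\lambda)d=\gamma(t_1)-\gamma(t)$ for some constant $\lambda$ and some function $\gamma$.*

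*(b) A chain (1) with a polynomial higher symmetry has one of order three or five, unless it is of kind 1. Within kind 1 the least order of a higher symmetry is unbounded.*

Section 2 extracts necessary conditions from (2). Grading by weight goes back to [5], the operator relation in Lemma 2.1 is standard in the symmetry approach, and we regard $\tau$ as a pseudopotential in the sense of [11]. The main tool is Lemma 2.3, which gives an obstruction independent of the order. Section 3 proves the theorem case by case, and Section 4 concludes.

## 2 General results

We work over $\mathbb C$. The variable $t$ ranges over a simply connected domain $U$, and $d$ is analytic in a domain of $U\times U$. Functions of $t,t_x,\dots$ are analytic in a product of domains whose first factor is $U$. Identities involving $D$ are required on an open set where both sides are defined. Scalings of $x$ and $t$ preserve the problem.

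Put $r=\partial d$ and $Y=DG-G$. Then (2) reads
$$D_xY-d_{t_1}Y=rG.\tag{3}$$
Give $t_{[j]}$ the weight $j$. We have
$$D_x=D_0+d\,\partial_{t_1},\qquad D_0=t_x\partial+\sum_{j\ge1}t_{[j+1]}\frac{\partial}{\partial t_{[j]}},\qquad Dt_{[j]}=t_{[j]}+D_x^{j-1}d .$$
The operator $D_0$ raises the weight by one and commutes with $\partial$. It is injective in positive weight, as one sees from the highest derivative.

Let $\mathcal B$ be the space of *coboundaries* $\gamma(t_1)-\gamma(t)$. It is invariant under $\partial$. A coboundary $f$ with $\partial f=\lambda f$ is a multiple of $e^{\lambda s}\sinh(\lambda\tau/2)$ if $\lambda\ne0$, and of $\tau$ if $\lambda=0$.

A function annihilated by a nonzero polynomial in $\partial$ is a sum of generalized eigenfunctions of $\partial$. We call them its *components* and call the eigenvalues their *exponents*. The components of a coboundary are coboundaries, because each is obtained by applying a polynomial in $\partial$.

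**Lemma 2.1.** *Let $G$ be a higher symmetry and $g_i=\partial G/\partial t_{[m-i]}$. Then $Dg_0=g_0$ and $Dg_1=g_1$. If $g_0=1$ and $g_1$ is constant, then*
$$(D-1)g_2=-mD_xr.\tag{4}$$
*If the chain has no nontrivial $n$-integral, then $G$ is polynomial.*

**Proof.** The linearized chain is $\delta t_1=R\,\delta t$, where
$$R=(D_x-d_{t_1})^{-1}(D_x+d_t)=1+rD_x^{-1}+\cdots .$$
Put $G_*=\sum g_iD_x^{m-i}$. Linearizing (2) gives $(DG_*)R-RG_*=\dot R$. Here $DG_*$ has the coefficients $Dg_i$, and $\dot R$, the derivative of $R$ along the flow $\dot t=G$, has negative order.

The three leading coefficients give the first assertions. In general, $(D-1)g_i$ is a polynomial in the coefficients of $R$, the functions $g_j$ and $Dg_j$ with $j<i$, and their total derivatives. So it suffices to show, in the absence of integrals, that $\varphi(t,\dots,t_{[k]})$ is polynomial whenever $(D-1)\varphi$ is.

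We use induction on $k$; the case $k=0$ is trivial. For $k\ge1$, the operator $\partial/\partial t_{[k]}$ commutes with $D$ on such functions. A high derivative of $\varphi$ in $t_{[k]}$ is therefore an $n$-integral, hence a constant. Thus $\varphi$ is polynomial in $t_{[k]}$. Its leading coefficient satisfies the same hypothesis and has lower order, so it is polynomial. Subtract the leading term and repeat. $\Box$

From now on $G$ is a polynomial higher symmetry of weight $W\ge m$, and $P$ is its part of weight $W$. Put
$$X_f=\sum_{j\ge1}D_0^{j-1}(f)\frac{\partial}{\partial t_{[j]}},\qquad \mathcal N=\{f(t):\ fP\in\operatorname{Im}D_0\}.$$

We use the theorem of Zhiber and Shabat [5]: *if $f''\neq0$ and the equation $t_{xy}=f(t)$ has a symmetry $P(t,t_x,\dots,t_{[n]})$ of order $n\geq2$, then $f=c_1e^{\alpha t}+c_2e^{-\alpha t}$ or $f=c_1e^{\alpha t}+c_2e^{-2\alpha t}$.*

**Lemma 2.2.** *(a) $P$ does not depend on $t$, and $r\in\mathcal N$ for each fixed $\tau$.*

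*(b) For fixed $\tau$, the function $d$ is a quasi-polynomial in $t$. So are the coefficients of $G$, and they are polynomials if $d$ is a polynomial in $t$.*

*(c) Let $\mu$ be the monic polynomial of least degree with $\mu(\partial)d\in\mathcal B$. Every $f(t)$ with $\mu(\partial)f=0$ satisfies*
$$D_0X_fP=f'P.\tag{5}$$
*After a scaling of $t$, $\mu$ is one of $1,\ \lambda,\ \lambda-1,\ \lambda^2,\ \lambda^2-1,\ \lambda^2+\lambda-2$.*

*(d) If $\mu=\lambda$ or $\mu=\lambda^2$, then $d$ is a polynomial in $t$ for fixed $\tau$.*

**Proof.** Let $G_k$ and $Y_k$ be the parts of weight $k$. Write $G_k(t_1)$ for $G_k$ with $t$ replaced by $t_1$ in its coefficients.

(a) In weight $W+1$, equation (3) gives $D_0Y_W=0$. Hence $Y_W=P(t_1)-P(t)=0$. In weight $W$ it gives
$$D_0\bigl(X_dP+G_{W-1}(t_1)-G_{W-1}(t)\bigr)=rP.\tag{6}$$

(b) The Euler operator annihilates $fP$ for $f\in\mathcal N$. Let $n$ be the order of $P$. The resulting expression contains $f,\dots,f^{(n)}$. The coefficient of $f^{(n)}$ is $(-t_x)^n\partial P/\partial t_{[n]}$ if $n\ge2$, and $(1-W)P$ if $n=1$. So all $f\in\mathcal N$ satisfy one nontrivial linear equation with constant coefficients. By (a), $d$ belongs to the ring $\mathcal Q$ of functions annihilated by a nonzero polynomial in $\partial$.

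Suppose that $G_j$ and $Y_j$ have coefficients in $\mathcal Q$ for $j>k$. By (3), so does $D_0Y_k$. Thus $D_0q(\partial)Y_k=0$ for some $q\ne0$, and $\partial q(\partial)Y_k=0$. The difference between $Y_k$ and $G_k(t_1)-G_k(t)$ is built from $d$ and the $G_j$ with $j>k$. Hence $G_k$ also has coefficients in $\mathcal Q$. The same downward induction works for the ring of functions annihilated by a power of $\partial$.

(c) The coefficients of the monomials in $D_0X_dP-rP$ have the form $q(\partial)d$, with polynomials $q$ determined by $P$. By (6) they are coboundaries, so $\mu$ divides each $q$. This proves (5), which says that $P$ is a symmetry of $t_{xy}=f(t)$.

If $\mu\ne1$, then $n\ge2$, because (5) with $P=t_x^W$ forces $f=0$. Now apply the Zhiber–Shabat theorem to a function $f$ with minimal polynomial $\mu$.

(d) Taking $f=1$ in (5) gives $\partial P/\partial t_x=0$. The coefficient of $t_x^n$ in the Euler expression of $fP$ is then $(-1)^nf^{(n)}\partial P/\partial t_{[n]}$. So $\mathcal N$ consists of polynomials. $\Box$

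By (b), the coefficients of $G$ are entire. Equation (3) therefore persists for all $t\in\mathbb C$ and under any analytic continuation of $d$ in $\tau$. In the variables $(t,\tau)$ it is a special case of
$$D_wY+bY_\sigma-b_\sigma Y=b_wK,\qquad D_w=w_1\partial_w+w_2\partial_{w_1}+\cdots,\tag{7}$$
with $w=t$, $\sigma=\tau$, $b=d$ and $K=G$.

In (7) we assume that $b(w,\sigma)$ is analytic on $\mathbb C\times\Sigma$, where $\Sigma$ is a connected Riemann surface on which $\sigma$ is everywhere a local coordinate. The functions $K$ and $Y$ are polynomials in $w_1,w_2,\dots$, with coefficients analytic on $\mathbb C$ and on $\mathbb C\times\Sigma$ respectively.

A *moving zero* is a nonconstant local branch $\sigma(w)$ of simple zeros of $b$. Its *multiplier* is $b_\sigma(w,\sigma(w))$. Let $K^{(j)}$ and $Y^{(j)}$ be the parts of degree $j$ in $w_1,w_2,\dots$.

**Lemma 2.3.** *Suppose that (7) holds and that $K$ is not a constant multiple of $w_1$.*

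*(a) If $K^{(0)}\neq0$, then every multiplier is independent of $w$.*

*(b) If $K^{(0)}=0$, then the multipliers of any two moving zeros defined for the same $w$ agree up to sign.*

**Proof.** Put $Ly=by_\sigma-b_\sigma y$. The part of (7) of degree zero is $LY^{(0)}=b_wK^{(0)}$.

(a) Evaluate this equation and its $\sigma$-derivative at a simple zero, and eliminate $Y^{(0)}$. The result is
$$K^{(0)}\,(b_{w\sigma}-b_{\sigma\sigma}b_w/b_\sigma)=0 .$$
The bracket is the derivative of the multiplier.

(b) Here $Y^{(0)}=c(w)b$. Put $D'=D_w-w_1\partial_w$. This operator preserves the degree, raises the weight, and is injective in positive degree. In degree one,
$$(D'+L)Y^{(1)}=b_wF-c'b\,w_1,\qquad F=K^{(1)}-cw_1 .$$

Suppose that $F=0$. The terms of highest weight show that $Y^{(1)}=0$, so $c$ is constant. Subtract the solution $(cw_1,cb)$ from $(K,Y)$. Let $j\ge2$ be the lowest degree in the new $K$. Highest weights again give $Y^{(i)}=0$ for $i<j$, so $(D'+L)Y^{(j)}=b_wK^{(j)}$.

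In either case apply $L$ and use $Lb=0$. For generic fixed $w$ we obtain
$$(D'+L)y=aF,\qquad a=Lb_w,$$
where $y$ and $F\ne0$ are homogeneous of the same positive degree, and $F$ does not depend on $\sigma$.

By downward induction on the weight, the coefficients of $y$ lie in $\mathbb C[L]a$. If the functions $L^ia$ were linearly independent, we could write $y=\sum y_iL^ia$ with $y_i$ independent of $\sigma$. For the largest $i$ with $y_i\neq0$, the term $y_iL^{i+1}a$ could not cancel. So $y=0$ and $F=0$, a contradiction. Hence a nonzero polynomial in $L$ annihilates $b_w$.

Equivalently, $\varphi=b_w/b$ satisfies $q(b\partial_\sigma)\varphi=0$ on $\Sigma$ for some $q\neq0$. Take $q$ of least degree. Near a moving zero with multiplier $\beta$, choose a coordinate $\zeta$ with $b\partial_\sigma=\beta\zeta\partial_\zeta$. For generic $w$ we have $\varphi=\sum_{i\ge-1}\varphi_i\zeta^i$ with $\varphi_{-1}\ne0$. The roots of $q$ are exactly the numbers $i\beta$ with $\varphi_i\neq0$, and $-\beta$ is one of them. So each of two multipliers is an integer multiple of the other. $\Box$

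**Lemma 2.4.** *Suppose that the hypotheses of Lemma 2.3 hold with $b=w+f(\sigma)$, where $f$ is a quasi-polynomial and $\Sigma$ is $\mathbb C$ minus a discrete set. Then $f'''=\kappa f'$ for a constant $\kappa$.*

**Proof.** We may assume $f''\ne0$. The moving zeros are the local inverses $\sigma(w)$ of $-f$. Their multipliers $f'(\sigma(w))=-1/\sigma'(w)$ are not constant. By Lemma 2.3, any two of them satisfy $\tilde\sigma=\pm\sigma+\mathrm{const}$. Thus any two points of a generic fibre of $f$ are related by a translation or a reflection preserving $f$.

If $f$ has no period, generic fibres have at most two points. Then $f$ is a quadratic polynomial, by Picard's theorem.

Otherwise $f$ is a Laurent polynomial in $y=e^{\lambda\sigma}$, where $2\pi i/\lambda$ generates the periods. Its generic fibres in $y$ are single points or pairs $\{y,c/y\}$. Hence $f=c_0+c_1y+c_2/y$. $\Box$

**Corollary 2.5.** *If $d=\tilde h(t_1)-h(t)$ and the chain has a polynomial higher symmetry, then $h'''=\kappa h'$ for a constant $\kappa$.*

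**Proof.** By Lemma 2.2, $h$ is a quasi-polynomial. Put $w=t_x-h(t)=t_{1x}-\tilde h(t_1)$ and $w_j=D_x^jw$. Equation (2) becomes
$$(D_x-h'(t))G=(D_x-\tilde h'(t_1))DG .$$
In the variables $t,t_1,w,w_1,\dots$ the left side is free of $t_1$ and the right side is free of $t$. So both equal a polynomial $K(w,\dots,w_m)$ of order $m$. This is (7) with $\sigma=t$, $b=w+h(t)$ and $Y=G$. Apply Lemma 2.4. $\Box$

The last lemma of this section is purely algebraic. Fix $l\ge1$, and let $\nabla$ be the derivation of $\mathbb C[y,Z_0,Z_1,\dots]$ given by
$$\nabla y=Z_0+\frac{y^{l+1}}{l+1},\qquad \nabla Z_j=Z_{j+1}.$$

**Lemma 2.6.** *Suppose that $H$ is not a constant multiple of $\nabla y$, and that $\mathcal K=\nabla H-y^lH$ does not depend on $y$.*

*(a) Then $l=1$ and $H=\nabla(\nabla\Psi+y\Psi)$ for a nonconstant polynomial $\Psi(Z_0,Z_1,\dots)$. The polynomial $\mathcal K$ has order $n\ge3$ in the $Z_j$.*

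*(b) Adjoin a variable $\sigma$ with $\nabla\sigma=y$, and put $\mathcal K_*(f)=\sum_j(\partial\mathcal K/\partial Z_j)\nabla^jf$. Let $f$ depend on $\sigma$ and on parameters, and let $V$ be a $\partial_\sigma$-invariant space of such functions. Suppose that all coefficients of*
$$\mathcal K_*(f)-f_\sigma(\nabla\Psi+y\Psi)\tag{8}$$
*lie in $V$. Then $\nu(\partial_\sigma)f\in V$ for a nonzero polynomial $\nu$ whose roots are simple and belong to $\{-\frac12,-1,-\frac32,\dots\}$.*

**Proof.** (a) The operator $\nabla-y^l$ takes a polynomial of degree $j\neq l+1$ in $y$ to one of degree exactly $j+l$. So $H=\Psi\nabla y+\tilde H$, with $\Psi$ free of $y$ and $\deg\tilde H\le l$. Then
$$\mathcal K=\nabla\Psi\,\nabla y+Z_1\Psi+(\nabla-y^l)\tilde H ,$$
which forces $\tilde H=H_1y+H_0$. The terms containing $y$ give $\nabla\Psi=lH_1$ and $y\nabla H_1=y^lH_0$.

If $l\ge2$, it follows that $\Psi$ is constant and $\tilde H=0$, which is excluded. If $l=1$, we obtain the stated $H$, with $\Psi$ nonconstant, and
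$$\mathcal K=\nabla^3\Psi+2Z_0\nabla\Psi+Z_1\Psi .$$

(b) The coefficients of (8) have the form $q(\partial_\sigma)f$. Let $\nu$ be the greatest common divisor of these polynomials $q$. Then $\nu(\partial_\sigma)f\in V$. The coefficient of $y^n$ in (8) is
$$\frac{\partial\mathcal K}{\partial Z_n}\;\partial_\sigma\bigl(\partial_\sigma+\tfrac12\bigr)\cdots\bigl(\partial_\sigma+\tfrac{n-1}2\bigr)f .$$
It remains to exclude the root $0$. Taking $f=1$ in (8), we see that it suffices to show $\partial\mathcal K/\partial Z_0\ne0$.

Let $\Psi_jZ_0^j$ be the leading term of $\Psi$ in $Z_0$. If $\Psi_j$ is not constant, $\mathcal K$ contains $2Z_0^{j+1}\nabla\Psi_j$. If $\Psi_j$ is constant, then $j\ge1$ and $\mathcal K$ contains $(2j+1)\Psi_jZ_0^jZ_1$. $\Box$

## 3 Proof of Theorem 1.2

The assertion about chains without $n$-integrals is part of Lemma 2.1. In Subsections 3.1–3.4 we prove necessity by going through the polynomials $\mu$ of Lemma 2.2. Sufficiency is proved in Subsection 3.5.

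### 3.1 Case 1) $\mu=1$ or $\mu=\lambda$

If $\mu=1$, then $d=h(t_1)-h(t)$. By Corollary 2.5, either $h$ is a polynomial of degree at most two, or $h=c_0+c_1e^{\alpha t}+c_2e^{-\alpha t}$. These are the families (b) and (d) of Theorem 1.1, which lie in kinds 2–4.

If $\mu=\lambda$, Lemma 2.2(d) gives $d=h(t_1)-h(t)+A(\tau)$ with a polynomial $h$. We treat a slightly wider class, which is needed again in Case 3.

**Lemma 3.1.** *Suppose that*
$$d=h(t_1)-h(t)+ct+A(\tau),$$
*where $h$ is a polynomial, and that the chain has a polynomial higher symmetry. Then $d$ is of kind 1, is of kind 2, or equals $C_1(t_1^2-t^2)+C_2\tau$.*

**Proof.** *Step 1: $\deg h=l+1\ge2$.* Scale $x$ so that the leading term of $h$ is $t^{l+1}/(l+1)$. Move the linear term of $h$ into $A$. Put
$$Z_0=t_x-h(t),\qquad Z_j=D_x^jZ_0,\qquad K=(D_x-h'(t))G .$$
Then $(D-1)Z_0=ct+A$, and (2) becomes
$$(D-1)K=cG+A'Y.\tag{9}$$

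By Lemma 2.2(b), $G$ is a polynomial in $t,Z_0,Z_1,\dots$. In this step we use a different weight: $t$ has weight $1$, $Z_j$ has weight $(j+1)l+1$, and functions of $\tau$ have weight $0$. The operator $D_x$ raises the weight by at most $l$. On polynomials in $t$ and the $Z_j$, its leading part is $\nabla$ with $y=t$.

Let $H$ be the leading part of $G$. Its weight $\omega$ is at least $ml+1>l+1$, so $H$ is not a multiple of $\nabla t$. The part of $K$ of weight $\omega+l$ is $\mathcal K=\nabla H-t^lH$.

The difference $Dt-t=\tau$ has weight one less than $t$. The difference $DZ_j-Z_j=D_x^j(ct+A)$ has weight at least $l$ less than $Z_j$, and at least $l+1$ less if $c=0$. So the part of (9) of weight $\omega+l-1$ is
$$\tau\,\partial_t\mathcal K=0\quad(l\ge2),\qquad\qquad \tau\,\partial_t\mathcal K=c\Bigl(H-\sum_j\frac{\partial\mathcal K}{\partial Z_j}\nabla^jt\Bigr)\quad(l=1).$$
The right sides do not depend on $\tau$, so $\partial_t\mathcal K=0$. By Lemma 2.6(a), $l=1$, $H$ has degree two in $t$, and the sum above has degree $n+1\ge4$ in $t$. Therefore $c=0$.

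Now $h=t^2/2$, and $\sigma=\ln\tau$ satisfies $D_x\sigma=t+(\text{terms of weight }0)$. The leading part of $Y$ is $\tau\partial_tH=\tau(\nabla\Psi+t\Psi)$. Let $K_\omega$ be the part of $K$ of weight $\omega$. In weight $\omega-1$, equation (9) gives
$$\mathcal K_*(A)+\tau\,\partial_tK_\omega=A_\sigma(\nabla\Psi+t\Psi).$$
Lemma 2.6(b) with $V=\mathbb C\tau$ yields
$$A=c'\tau+\sum_{i=1}^Nc_i\tau^{-i/2}.$$

Suppose that the sum is not empty and $c_N\ne0$. Consider
$$d=(t+c')\tau+\tfrac12\tau^2+\sum_{i=1}^N c_i\tau^{-i/2}$$
on the Riemann surface of $\sqrt\tau$, with $\tau\neq0$. As $t\to\infty$, there is a moving zero $\tau\sim-2t$ with multiplier $\sim-t$. There is also a moving zero $\tau\to0$, on which $c_N\tau^{-N/2}\sim-t\tau$, with multiplier $\sim(1+N/2)t$. These multipliers are neither constant nor equal up to sign, contrary to Lemma 2.3.

Thus $\deg h\ge2$ forces $c=0$ and $d=C_1(t_1^2-t^2)+C_2\tau$.

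*Step 2: $d=A(\tau)$.* We may assume $A\neq0$. Equation (3) reads $D_x(Y/A)=0$, so $Y=c'A$ with a constant $c'$. Hence $I=G-c't_x$ satisfies $DI=I$.

Introduce $\theta$ by $d\tau/d\theta=A$. Apply $d/d\theta$ to the identity $I=DI$, keeping $t_1,t_{1x},\dots$ fixed. Since $t_{[j]}=Dt_{[j]}-d^j\tau/d\theta^j$, we get
$$\sum_{j=0}^m\frac{\partial I}{\partial t_{[j]}}\,\frac{d^jA}{d\theta^j}=0.\tag{10}$$
The variables $\tau,t,t_x,\dots$ are independent. Fixing $t,t_x,\dots$ at a generic point, we obtain an equation of order $m$ with constant coefficients for $A(\tau(\theta))$. So $d$ is of kind 1.

*Step 3: $d=ct+A(\tau)$ with $c\ne0$.* Here $t=(\tau_x-A(\tau))/c$. Since $G$ is polynomial in $t$, the function $Y$ becomes a polynomial in the derivatives of $\tau$, with coefficients analytic in $\tau$. Equation (3) reads $(D_x-A')Y=cG$, so $Y$ has order $m$ in $\tau$.

The variable $\tau$ satisfies the chain
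$$\tau_{1x}=\tau_x+A(\tau_1)-A(\tau)+c\tau .$$
On this chain,
$$(D_x-A'(\tau_1))DY=c\,DG=cG+cY=(D_x-A'(\tau)+c)Y .$$
Thus $Y$ is a polynomial higher symmetry of it.

The new chain has $\mu=\lambda^2$, so $A$ is a polynomial by Lemma 2.2(d). Apply Step 1 to the new chain, with $A$ in the role of $h$. Since $c\neq0$, it gives $\deg A\le1$. So $d$ is of kind 2. $\Box$

### 3.2 Case 2) $\mu=\lambda-1$

We can write
$$d=k+h(t_1)-h(t),\qquad k=e^sB(\tau)\notin\mathcal B,$$
where $h$ is a quasi-polynomial without a term $\mathrm{const}\cdot e^t$. For a function $\chi$ of one variable put
$$\chi*k=\chi(t)k_t+\chi(t_1)k_{t_1}.$$
Then $\partial(\chi*k)=(\chi'+\chi)*k$. Introduce
$$J=t_x-h(t),\qquad Z_0=D_xJ-\tfrac12J^2,\qquad Z_j=D_x^jZ_0 .$$
A direct calculation gives
$$(D-1)J=k,\qquad (D-1)Z_0=z,\qquad z=e^{2s}BB'+h*k .$$
The derivative of $Z_0$ along the flow is $K=(D_x-J)(D_x-h'(t))G$. Therefore
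$$(D-1)K=(\partial z)G+z_{t_1}Y.\tag{11}$$

Use $t,J,Z_0,Z_1,\dots$ as variables, with the original weight. Then $J$ has weight $1$ and $Z_j$ has weight $j+2$. The leading part of $D_x$ is $\nabla$ with $l=1$, $y=J$, $\sigma=t$, and $\tau$ as a parameter.

Write $K=\mathcal K+K_{W+1}+K_W+\cdots$. The part $\mathcal K=(\nabla-J)\nabla P$ has weight $W+2$ and is free of $t$. In weight $W+1$, equation (11) gives
$$k\,\partial_J\mathcal K+K_{W+1}(t_1)-K_{W+1}(t)=0 .$$
Since $k\notin\mathcal B$, the polynomial $\mathcal K$ is free of $J$, and $K_{W+1}$ is free of $t$. Lemma 2.6(a), applied to $H=\nabla P$, gives $P=\nabla\Psi+J\Psi$. In weight $W$, equation (11) gives
$$\mathcal K_*(z)+k\,\partial_JK_{W+1}+K_W(t_1)-K_W(t)=(\partial z)P .$$
By Lemma 2.6(b),
$$\nu(\partial)z\in\mathbb Ck+\mathcal B,\tag{12}$$
where the roots of $\nu$ are simple and lie in $\{-\frac12,-1,\dots\}$.

Let $h^{(1)}$ be the component of $h$ of exponent $1$. Since $\nu(2)\ne0$, the component of exponent $2$ in (12) gives
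$$e^{2s}BB'+h^{(1)}*k\in\mathcal B.\tag{13}$$

Suppose $h^{(1)}\neq0$. It equals $e^t$ times a polynomial of some degree $j\ge1$. Applying $(\partial-2)^j$ to (13), we get $e^t*k=c(e^{2t_1}-e^{2t})$. Together with $\partial k=k$, this gives
$$k=c(e^{t_1}-e^t)+\frac{c'}{e^{-t}-e^{-t_1}},$$
and $c'\ne0$ because $k\notin\mathcal B$. The first term of (13) then has a pole of order three at $\tau=0$. The second has a pole of order at most two, while the coboundary in (13) is entire. This is a contradiction.

So $h^{(1)}=0$, and (13) gives
$$B^2=a\cosh\tau+b .$$
Here $B(0)\neq0$, since otherwise $k\in\mathcal B$.

Now (12) says that $\chi*k-ck\in\mathcal B$ for $\chi=\nu(\partial+1)h$ and some constant $c$. Setting $t_1=t$, we get $\chi=c$. So, after dropping a constant,
$$h=\sum_{i=3}^Nc_ie^{-it/2}.$$
If $h=0$, then $d$ is of kind 4.

Suppose $c_N\ne0$, and put $M=c_Ne^{-Nt/2}$. We find two moving zeros of $d$ on the Riemann surface of $B$ as $t\to-\infty$.

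- Near $\tau=0$ we have $d/M\to e^{-N\tau/2}-1$. By Hurwitz's theorem there is a simple zero $\tau\to0$ with multiplier $\sim-NM/2$. It is moving, because $d(t,t)\ne0$.
- For large $\operatorname{Re}\tau$ we have $k\sim\kappa e^{t+\varepsilon\tau}$ with $\kappa\neq0$. Here $\varepsilon=1$ if $a\neq0$, and $\varepsilon=\frac12$ if $a=0$. Put $\tau=\tau_0+\eta$, where $\kappa e^{t+\varepsilon\tau_0}=M$. Then $\operatorname{Re}t_1\to+\infty$, so $h(t_1)\to0$ and $d/M\to e^{\varepsilon\eta}-1$. This gives a moving zero with multiplier $\sim\varepsilon M$.

The multipliers are not constant, and $N/2\ge\frac32>\varepsilon$. This contradicts Lemma 2.3.

### 3.3 Case 3) $\mu=\lambda^2$

The following lemma serves both this case and the next.

**Lemma 3.2.** *Let $\deg\mu=2$, and write $\mu=\lambda^2-a_1\lambda-2a_2$. Then $W=m$, and after multiplying $G$ by a constant, $P=t_{[m]}+\cdots$. There are functions $\gamma$ and $\delta$ such that*
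$$\mu(\partial)d=\gamma(t_1)-\gamma(t),\tag{14}$$
$$d\,\Lambda=\delta(t_1)-\delta(t),\qquad \Lambda=(\partial-a_1)d_{t_1}-a_2d-\gamma(t_1).\tag{15}$$

**Proof.** We first show that no nonconstant homogeneous polynomial $S(t_x,t_{xx},\dots)$ satisfies $X_fS=0$ for all $f\in\ker\mu(\partial)$.

Take such an $S$ of least weight, and let $n$ be its order. Then $\partial S/\partial t_{[n]}$ is also annihilated by these $X_f$, so it is constant. Thus we may assume $S=t_{[n]}+\cdots$. If $n=1$, we get $f=0$. If $n\ge2$, the coefficient of the monomial $t_{[n-1]}$ in $X_fS$ is $f'+cf$, with a constant $c$. Both conclusions contradict $\deg\mu=2$.

Now let $n$ be the order of $P$. Differentiating (5) in $t_{[n+1]}$ gives $X_f(\partial P/\partial t_{[n]})=0$. So $\partial P/\partial t_{[n]}$ is constant. Hence $W=n\le m\le W$, and we may take $g_0=1$.

The function $g_1$ has the form $ct_x+\psi(t)$. Since $Dg_1=g_1$ and $d\notin\mathcal B$, it is constant. Finally, $g_2$ has weight at most two, so
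$$g_2=-m\bigl(\tilde a_1t_{xx}+\tilde a_2t_x^2+\gamma(t)t_x+\delta(t)\bigr)$$
with constants $\tilde a_1,\tilde a_2$. The coefficient of $t_x$ in (4) gives
$$(\partial^2-\tilde a_1\partial-2\tilde a_2)d=\gamma(t_1)-\gamma(t).$$
By the minimality of $\mu$, we have $\tilde a_i=a_i$, and this is (14). The remaining terms of (4) give (15). $\Box$

Let $\mu=\lambda^2$. Then $d$ is a polynomial in $t$, and $\Lambda=r_{t_1}-\gamma(t_1)$. By (14), $\partial\Lambda=0$, so $\Lambda$ is a function of $\tau$. It cannot be a nonzero constant, because $d\notin\mathcal B$.

If $\Lambda=0$, then $r_{t_1}=\gamma(t_1)$, and (14) gives $r_t=-\gamma(t)$. Hence $d$ has the form treated in Lemma 3.1.

Suppose that $\Lambda$ is not constant. If $\partial^2d\ne0$, take the largest $j$ with $\partial^jd\ne0$. By (14), $\partial^jd$ is a coboundary, hence a nonzero multiple of $\tau$. Applying $\partial^j$ to (15) gives $\tau\Lambda\in\mathbb C\tau$, a contradiction. So $\gamma$ is constant and
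$$d=sC(\tau)+B(\tau),\qquad \Lambda=C'-\gamma .$$
Applying $\partial$ to (15) gives $\Lambda C=\delta_2\tau$ with a constant $\delta_2\ne0$. Since $s\tau\in\mathcal B$, we also get $\Lambda B\in\mathbb C\tau$. Thus
$$d=(s+c_1)C(\tau),\qquad CC'=\gamma C+\delta_2\tau .$$

Introduce $\sigma$ by $\tau=f(\sigma)$, $f'=C(f)$. Then $f''=\gamma f'+\delta_2f$, so $f$ is a quasi-polynomial. We have $D_x\sigma=t+c_1+\frac12f(\sigma)$, and (3) becomes
$$D_x(Y/f')-\tfrac12f'\cdot(Y/f')=G .$$
This is (7) with $w=t$ and $b=w+c_1+\frac12f$, on $\Sigma=\{f'\ne0\}$. Lemma 2.4 gives $f'''=\kappa f'$, whence $\gamma f''=(\kappa-\delta_2)f'$. But $f''/f'=C'$ is not constant, so $\gamma=0$. Therefore $C^2=\delta_2\tau^2+\mathrm{const}$, and $d$ is of kind 3.

### 3.4 Case 4) $\mu=\lambda^2-1$ or $\mu=\lambda^2+\lambda-2$

The roots of $\mu$ are $\lambda_1=1$ and $\lambda_2\in\{-1,-2\}$.

**Lemma 3.3.** *In this case $\mathcal N=\ker\mu(\partial)$ and $m$ is odd.*

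**Proof.** By (5), $\mathcal N$ contains $e^{\lambda_1t}$ and $e^{\lambda_2t}$. Write $P=t_{[m]}+P^{(2)}+P^{(3)}+\cdots$ according to degree. Expand $f\in\mathcal N$ in powers of $u=t-t_0$. Since $D_0$ preserves the degree in $u,t_x,\dots$, both
$$f'(t_0)\,u\,t_{[m]}+f(t_0)P^{(2)}\qquad\text{and}\qquad \tfrac12f''(t_0)\,u^2t_{[m]}+f'(t_0)\,uP^{(2)}+f(t_0)P^{(3)}$$
are total derivatives.

The Euler operator shows that $u^2t_{[m]}$ is not a total derivative, and that $u\,t_{[m]}$ is not one if $m$ is even. As $t_0$ is arbitrary, the elements of $\mathcal N$ satisfy one linear equation of order two, and one of order one if $m$ is even. $\Box$

Since $r\in\mathcal N$, we have $d=k_1+k_2+d_0(\tau)$ with $k_i=e^{\lambda_is}B_i(\tau)$. By (14), $d_0=c\tau$ and $\gamma=-2a_2ct+\mathrm{const}$. Neither $k_1$ nor $k_2$ is a coboundary, by the minimality of $\mu$. Using $a_1=\lambda_1+\lambda_2$ and $2a_2=-\lambda_1\lambda_2$, we find
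$$\Lambda=\Lambda_1+\Lambda_2+2a_2cs+c_0,\qquad \Lambda_1=-\lambda_2e^{\lambda_1s}B_1',\qquad \Lambda_2=-\lambda_1e^{\lambda_2s}B_2',$$
with a constant $c_0$.

The component of $d\Lambda$ of exponent $1$ is $k_1(2a_2cs+c_0)+c\tau\Lambda_1$. By (15) it is a coboundary. Applying $\partial-1$ shows that $c=0$, and then $c_0=0$.

The components of exponents $2\lambda_i$ show that $B_i^2$ is an affine function of $\cosh\lambda_i\tau$. Moreover $B_i(0)\ne0$, since $k_i\notin\mathcal B$. The remaining condition is
$$k_1\Lambda_2+k_2\Lambda_1\in\mathcal B.\tag{16}$$

**The case $\lambda_2=-1$.** Condition (16) reads $B_1'B_2-B_1B_2'=c\tau$. The left side is algebraic in $e^\tau$, so $c=0$. Hence $B_1$ and $B_2$ are proportional, and $d$ is of kind 4.

**The case $\lambda_2=-2$.** Put $\xi=\cosh\tau$. Then
$$B_1^2=a\xi+b,\qquad B_2^2=a'\xi^2+b',\qquad a+b\ne0,\qquad a'+b'\ne0 .$$
Condition (16) reads $B_1B_2'-2B_1'B_2=c\sinh(\tau/2)$. Multiplying by $B_1B_2$ and squaring, we get
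$$2(\xi+1)(a'b\,\xi-ab')^2=c^2(a\xi+b)(a'\xi^2+b').$$

If $c=0$, then $a'b=ab'=0$. So either $b=b'=0$, which is kind 5, or $a=a'=0$.

If $c\ne0$, then $\xi=-1$ is a root of odd multiplicity on the left. It is not a root of $a'\xi^2+b'$. Hence $a=b$, and $a'\xi^2+b'$ is a square. So either $a'=0$, which is kind 6, or $b'=0$.

Two candidates remain to be excluded. In both, $c_1c_2\ne0$.

The first is $d=f(t)+f(t_1)$ with $f=c_1e^t+c_2e^{-2t}$. It contradicts Corollary 2.5.

The second is $d=c_1e^s+c_2e^{-2s}$. This function is symmetric, so the change $x\to-x$, $t\leftrightarrow t_1$ preserves the chain. Hence the polynomial $\bar G$, obtained from $G$ by $t_{[j]}\to(-1)^jt_{[j]}$, is also a symmetry. Since $m$ is odd, $G-\bar G$ has order $m$, and it has no part of degree zero. So Lemma 2.3(b) applies to it.

The moving zeros are $s=s_0$ with $e^{3s_0}=-c_2/c_1$, and their multipliers are $\frac32c_1e^{s_0}$. These differ by cube roots of unity, a contradiction. The proof of necessity is complete.

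### 3.5 Existence of the symmetries

For kind 1 we have $D_x\theta=1$, $r=0$ and $Y=L(D_x)A=0$, so (3) holds. For kind 2, differentiate the chain three times.

For kinds 3 and 4 write $d=E(s)B(\tau)$; we may assume $B\neq0$. Equation (2) is equivalent to
$$D_x(Y/B)=\tfrac12E'\,(G+DG).\tag{17}$$
From $\tau_x=EB$ we get
$$\tau_{xxx}=B\bigl(E's_{xx}+E''s_x^2+3EE'B's_x+E^3(BB')'\bigr).$$

For iii), where $E=s+c_1$ and $B^2=c_2\tau^2+c_3$, this yields
$$Y/B=s_{xx}-\tfrac12c_2E^3-\tfrac38c_2E\tau^2,$$
$$\tfrac12(G+DG)=s_{xxx}-\tfrac32c_2\bigl(E^2+\tfrac14\tau^2\bigr)s_x-\tfrac34c_2E^2\tau B .$$

For iv), where $E''=E$ and $B^2=c_3\cosh\tau+c_4$, it yields
$$Y/B=E's_{xx}-\tfrac12Es_x^2-\tfrac18c_4E^3-\tfrac38c_3EE'^2\cosh\tau,$$
$$\tfrac12(G+DG)=s_{xxx}-\tfrac12s_x^3-\tfrac38\bigl(c_4E^2+c_3(2E^2+E'^2)\cosh\tau\bigr)s_x-\tfrac34E^2E'B^2B' .$$
In both cases one differentiation gives (17).

That v) and vi) are symmetries of the chains of kinds 5 and 6 is established in [6] and [8]. In [8] these are the chains (S1) and (S2), with the symmetries (0.12) and (0.13). Our constants $(c_1,c_2)$ are $(\lambda_2,\lambda_1)$ in (S1), $(\lambda_1,\lambda_2)$ in (0.12), and $(\lambda_1,\lambda_2/\lambda_1)$ in (S2) and (0.13). $\Box$

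**Proof of Corollary 1.3.** (a) For a chain with a polynomial higher symmetry, the condition on $d$ means $\deg\mu\le1$. In Subsections 3.1 and 3.2 this led only to chains of Theorem 1.1. Conversely, each chain of Theorem 1.1 has a polynomial higher symmetry and satisfies the condition.

(b) The first statement follows from ii)–vi). For the second, take $p=\theta^{N+1}$. Equation (10) then forces $m>N$. $\Box$

## 4 Conclusion

We have listed all chains $t_{1x}=t_x+d(t,t_1)$ that possess a polynomial higher symmetry of any order. The Darboux integrable chains of [1] form the part of the list on which $\deg\mu\le1$. The rest consists of linear chains, Bäcklund transformations of the modified KdV and Calogero–Degasperis equations, and two chains of Tzitzeica type. Outside the family $d=A(\tau)$, a polynomial higher symmetry of any order forces one of order three or five.

For chains without $n$-integrals the classification needs no polynomiality assumption. We have not classified non-polynomial symmetries of chains that do have an $n$-integral, nor symmetries depending explicitly on $x$ or $n$.
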